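\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}

\begin{document}

\title{Regular induced subgraphs of noisy graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erd\H{o}s, Fajtlowicz and Staton asked how large a regular induced subgraph every graph on $n$ vertices must have. The best known upper bound, $O(\sqrt n)$, comes from a random graph whose edges are independent but have different probabilities. We settle the problem, up to a constant factor, for all such random graphs with probabilities in a fixed interval $[\delta,1-\delta]$. However the probabilities are chosen, with high probability there is a regular induced subgraph of every order up to $c(\delta)\sqrt n$, and the order $\sqrt n$ is best possible. In particular, this conclusion holds for an arbitrary graph once each pair of its vertices is flipped with probability $\delta$. The problem without noise remains open.

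The main new tool is a sharp balancing theorem for symmetric matrices, which we prove by an equilibrium argument. We combine it with a two-round exposure, anti-concentration estimates and the second moment method.
\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G$, let $\reg(G)$ be the largest order of an induced subgraph of $G$ in which all degrees are equal, and let $f(n)=\min\{\reg(G):|G|=n\}$. Cliques and independent sets are regular, so Ramsey's Theorem gives $f(n)=\Omega(\log n)$. The following conjecture (see~\cite{Er,AKS}) is still open.

\begin{conj}[Erd\H{o}s, Fajtlowicz and Staton]\label{conj:efs}
$f(n)/\log n\to\infty$ as $n\to\infty$.
\end{conj}

The known upper bounds are much larger. Bollob\'as (see~\cite{AKS}) showed that $f(n)\le n^{1/2+o(1)}$, and Alon, Krivelevich and Sudakov~\cite{AKS} obtained $O(\sqrt n\log^{3/4}n)$. Dyson and McKay~\cite{DM} recently removed the logarithmic factor, proving $f(n)\le(\sqrt{2e}+o(1))\sqrt n$. The binomial random graph does not give such bounds: by a theorem of Krivelevich, Sudakov and Wormald~\cite{KSW}, $\reg(G(n,1/2))$ is typically of order $n^{2/3}$. The constructions in~\cite{AKS,DM} keep the edges independent, but vary their probabilities so as to spread out the expected degrees.

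Let $P=(p_{uv})$ be a symmetric $n\times n$ matrix with zero diagonal. Call $P$ \emph{$\delta$-noisy} if $\delta\le p_{uv}\le1-\delta$ for all $u\ne v$. Let $G(P)$ be the random graph on $[n]$ in which each pair $uv$ is an edge with probability $p_{uv}$, independently of the other pairs. The construction of~\cite{AKS}, for instance, uses a $1/16$-noisy matrix.

\begin{problem}\label{prob}
Fix $0<\delta<1/2$. How small can the typical value of $\reg(G(P))$ be for a $\delta$-noisy matrix $P$? In particular, can it be $o(\sqrt n)$?
\end{problem}

This lower bound question is left open by~\cite{DM}. Levy~\cite{Levy} took it up for \emph{type-based} models, in which $p_{uv}$ is a function of types assigned to $u$ and $v$. In Problem~\ref{prob} the matrix has no prescribed structure. It may, for example, be a slightly blurred adjacency matrix of any graph. We are not aware of an earlier polynomial lower bound in this generality. Our main result solves the problem up to a constant factor.

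\begin{theorem}\label{thm:main}
For every $0<\delta\le1/2$ there is a $c>0$ such that the following holds for all sufficiently large $n$ and every $\delta$-noisy $n\times n$ matrix $P$. With probability at least $1-\exp(-n^{1/5})$, the graph $G(P)$ has a regular induced subgraph on exactly $k$ vertices for every $1\le k\le c\sqrt n$.
\end{theorem}

Taking all entries off the diagonal from $\{\delta,1-\delta\}$, we see that a counterexample to Conjecture~\ref{conj:efs} could not survive a small random perturbation.

\begin{cor}\label{cor:perturb}
Fix $0<\delta\le 1/2$. Let $G'$ be obtained from an arbitrary graph on $n$ vertices by flipping each pair independently with probability $\delta$. Then $\reg(G')=\Omega(\sqrt n)$ with high probability.
\end{cor}

The order of magnitude in Theorem~\ref{thm:main} cannot be improved. This is essentially the result of Dyson and McKay, and we include a short proof only to cover every value of $\delta$.

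\begin{prop}\label{prop:upper}
Fix $0<\delta<1/2$ and let $p_{uv}=\delta+(1-2\delta)(u+v)/(2n)$ for $u\ne v$. Then $\reg(G(P))=O(\sqrt n)$ with high probability.
\end{prop}

Our approach has parallels with two ideas from the work of Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} on edge-statistics. One, which we use in Lemma~\ref{lem:lo}, is to expose a random object in two rounds, leaving only fair coins for the second, so that Sperner's Theorem controls the probability of hitting an exact value. The other is a passage from global to local information: by Zykov's symmetrization~\cite{Zy}, all vertices of an optimal configuration behave alike.

We need to find vertices whose expected degrees into each other are nearly equal. Applied directly, the second idea says that if a probability vector $\mu$ maximizes $\langle\mu,P\mu\rangle$, then $P\mu$ is constant on the support of $\mu$. This support, however, may be very small. Replacing the optimum by an equilibrium, we obtain a vector which is as spread out as one can hope for.

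\begin{theorem}\label{thm:balance}
Let $A$ be a symmetric $n\times n$ matrix with entries in $[0,1]$ and let $0<\tau\le1$. Then there are a probability vector $\mu$ and a real number $\rho$ such that
\[
\|\mu\|_2^2\le\frac{64}{\tau n}\qquad\text{and}\qquad \rho-\tau\le(A\mu)_v\le\rho\ \text{ whenever }\mu_v>0.
\]
\end{theorem}

This is tight up to the constant: for $A_{uv}=(u+v)/(2n)$, the second condition confines $\mu$ to at most $2\tau n+1$ coordinates. The closest earlier statement that we know is Theorem~1.2 of~\cite{AKS}, on nearly regular subgraphs of dense graphs. There the loss is exponential in a power of $1/\tau$. We shall take $\tau=k^{-1/2}$, and the linear dependence on $\tau$ is what yields the exponent $1/2$ in Theorem~\ref{thm:main}.

The table below compares the three settings. In the last two columns the bounds hold with high probability.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}
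\hline
$G$ & worst graph & $G(n,1/2)$ & worst $\delta$-noisy $G(P)$, $\delta<1/2$\\ \hline
$\reg(G)$ & $\Omega(\log n)$, $O(\sqrt n)$ & $\Theta(n^{2/3})$ & $\Theta(\sqrt n)$\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{Notation}

All logarithms are natural, and $[n]=\{1,\dots,n\}$. We write $G[S]$ for the subgraph of $G$ induced by $S$ and $d_G(v)$ for the degree of $v$. For a vector $\theta$ indexed by vertices and a pair $e=uv$, we put $\theta_e=\theta_u+\theta_v$. A sum or product over $e\in F$ runs over the edges of the graph $F$. The all-ones vector is $\one$, and $\one_{\cE}$ is the indicator of an event $\cE$. For $t\in\R$ we denote by $\|t\|$, with no subscript, the distance from $t$ to $2\pi\mathbb Z$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite.

Section~\ref{sec:prelim} contains three standard lemmas and the proof of Proposition~\ref{prop:upper}. In Section~\ref{sec:balance} we prove Theorem~\ref{thm:balance} and use it to select a pool of candidate vertices. Section~\ref{sec:local} estimates the probability that fair coins produce a given degree sequence. These ingredients are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} discusses what remains open.

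\section{Preliminaries}\label{sec:prelim}

We begin with a form of the Littlewood--Offord inequality of Erd\H{o}s~\cite{Erd}.

\begin{lemma}\label{lem:lo}
Let $X$ be a sum of $m\ge0$ independent Bernoulli variables with parameters in $[\delta,1-\delta]$. Then $\Pb(X=s)\le(2\delta(m+1))^{-1/2}$ for every $s$.
\end{lemma}

\begin{proof}
Generate each variable in two rounds. In the first, with probability $2\delta$ it is declared to be a fair coin, and otherwise its value is fixed. If $N$ coins remain, then $X=s$ has conditional probability at most $\binom{N}{\lfloor N/2\rfloor}2^{-N}\le(N+1)^{-1/2}$. Since $N$ is binomial, $\E(1/(N+1))\le1/(2\delta(m+1))$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Our vertex sets will be sampled by dependent rounding, as in Srinivasan~\cite{Sr}.

\begin{lemma}\label{lem:round}
Let $q\in[0,1]^V$, where $\sum_vq_v=k$ is an integer. There is a random $k$-set $S\subseteq V$ such that, for every $J\subseteq V$ and all reals $t_u\ge1$,
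\[
\E\Big(\one_{J\subseteq S}\prod_{u\in S\setminus J}t_u\Big)\le\prod_{v\in J}q_v\prod_{u\notin J}\big(1+q_u(t_u-1)\big).
\]
\end{lemma}

\begin{proof}
As long as $q$ is not integral, it has two fractional coordinates. Consider the maximal segment in $[0,1]^V$ through $q$ along which only these two coordinates change and their sum is constant. Move $q$ to a random endpoint of this segment, in a way which preserves its expectation. The process ends at the indicator vector of a $k$-set $S$.

Each factor on the right hand side is a nonnegative, nondecreasing affine function of one coordinate. Hence the product is concave on every segment used, and its expectation never increases. Its final value is the random variable on the left.
\end{proof}

\begin{lemma}\label{lem:det}
If $X\succeq a\Id$ with $a>0$ and $Y\succeq0$, then $\det X\le\det(X+Y)\le e^{\tr Y/a}\det X$.
\end{lemma}

\begin{proof}
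The ratio of the determinants is $\prod_i(1+\lambda_i)$, where $\lambda_i\ge0$ are the eigenvalues of $X^{-1/2}YX^{-1/2}$. Their sum is at most $\tr Y/a$.
\end{proof}

We can already prove the upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Below, $C$ denotes various constants depending on $\delta$. Fix a set $S$ of size $k\ge3$ and an integer $0\le r<k$. Let $d$ be the degree vector of $G(P)[S]$, and put $x=r\one-\E d$ and $y=2x/k$. Let $\Pb_y$ be the probability measure whose density is proportional to $e^{\langle y,d\rangle}$. Then
\[
\Pb(d=r\one)=\E\big(e^{\langle y,d-r\one\rangle}\big)\cdot\Pb_y(d=r\one).
\]
By Hoeffding's lemma, the first factor is at most
\[
\exp\Big(\frac18\sum_{e\in\binom S2}y_e^2-\langle y,x\rangle\Big)\le\exp\big(k\|y\|_2^2/4-\langle y,x\rangle\big)=\exp(-\|x\|_2^2/k).
\]
Since $|y_e|\le4$, under $\Pb_y$ the edges are independent with probabilities in $[\delta e^{-4},1-\delta e^{-4}]$. Expose the pairs at the vertices of $S$, one vertex at a time. Lemma~\ref{lem:lo} then bounds the second factor by $C^k(k!)^{-1/2}\le(C/\sqrt k)^k$.

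For our matrix, $x_v=a(t-v)$, where $a=(1-2\delta)(k-2)/(2n)$ and $t$ does not depend on $v$. If $s\in S$ is closest to $t$, then $|x_v|\ge a|v-s|/2$ for every $v\in S$. Summing over $r$, $s$ and $S$, the expected number of $k$-sets which induce a regular graph is at most
\[
kn\cdot\Big(\frac C{\sqrt k}\Big)^k\cdot\frac1{k!}\Big(\sum_{i\in\mathbb Z}e^{-a^2i^2/(4k)}\Big)^k\le kn\Big(\frac{Cn}{k^2}\Big)^k.
\]
The sum of these bounds over $k\ge\sqrt{2Cn}$ tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:balance}}\label{sec:balance}

The idea is to seek balanced vectors for many target degrees at once. Each vertex distributes a unit of weight among a sequence of levels, and each class consists of two consecutive levels. At equilibrium, a vertex meets or exceeds the target in the lower of its two classes, and is at or below the target in the upper one. The symmetry of $A$ then makes the errors telescope.

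Let $\eta>0$ be small, put $R=\sqrt{n\eta/8}$ and $\lambda=\tau R$, and choose an integer $N$ with $N\eta>n+\lambda$. Consider sequences $z=(z_0,\dots,z_N)$ of nonnegative vectors in $\R^n$ with $\sum_jz_j=\one$. Set $z_{-1}=z_{N+1}=0$, and for $0\le j\le N+1$ define
\[
x_j=z_{j-1}+z_j,\qquad s_j=\sum_{i<j}z_i,\qquad g_j=Ax_j+\lambda s_j-j\eta\one.
\]

\begin{claim}\label{cl:equil}
There is a sequence $z$ such that $g_j(v)\ge0\ge g_{j+1}(v)$ whenever $z_j(v)>0$.
\end{claim}

\begin{proof}
Given $z$, call $j\in\{0,\dots,N\}$ \emph{optimal} for $v$ if it maximizes $g_0(v)+\dots+g_j(v)$. Associate with $z$ the set of all sequences $z'$ in which every vertex puts weight only on its optimal levels. This set is nonempty and convex, and the correspondence has a closed graph. By Kakutani's Theorem~\cite{Ka} it has a fixed point $z$.

Suppose that $z_j(v)>0$, so that $j$ is optimal for $v$. As $g_N(v)\le n+\lambda-N\eta<0$, we have $j<N$, and therefore $g_{j+1}(v)\le0$. If $j\ge1$, then optimality also gives $g_j(v)\ge0$. Finally, $g_0=Az_0$ is nonnegative.
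\end{proof}

Fix such a sequence $z$, and let $|g_j|$ denote the vector of absolute values of $g_j$.

\begin{claim}\label{cl:telescope}
$\sum_j\big(\langle x_j,|g_j|\rangle+\frac\lambda4\|x_j\|_2^2\big)\le\eta n$.
\end{claim}

\begin{proof}
We have $g_j-g_{j+1}=A(z_{j-1}-z_{j+1})-\lambda z_j+\eta\one$. Since $A$ is symmetric, $\sum_j\langle z_j,Az_{j-1}\rangle=\sum_j\langle z_j,Az_{j+1}\rangle$. Together with Claim~\ref{cl:equil}, this gives
\[
\sum_{j=0}^{N+1}\langle x_j,|g_j|\rangle=\sum_{j=0}^N\langle z_j,g_j-g_{j+1}\rangle=\eta n-\lambda\sum_{j=0}^N\|z_j\|_2^2.
\]
It remains to note that $\sum_j\|x_j\|_2^2\le4\sum_j\|z_j\|_2^2$.
\end{proof}

Let $m_j=\|x_j\|_1$, and call $j$ \emph{heavy} if $m_j\ge R$. If $j$ is not heavy and $z_j(v)>0$, then $0\le g_j(v)\le m_j+\lambda-j\eta$, so $j\le2R/\eta$. Hence the sum of $\|z_j\|_1$ over the levels which are not heavy is at most $R(2R/\eta+1)=n/4+R$. For small $\eta$ this is at most $n/2$, and thus $\sum_{j\text{ heavy}}m_j\ge n/2$. By Claim~\ref{cl:telescope}, some heavy $j$ satisfies
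\[
\langle x_j,|g_j|\rangle+\frac\lambda4\|x_j\|_2^2\le2\eta m_j.
\]
Put $\mu=x_j/m_j$, $h=\lambda s_j/m_j$ and $\rho=j\eta/m_j$. Then $h\in[0,\tau]^n$, and
\[
\|\mu\|_2^2\le\frac{8\eta}{\lambda R}=\frac{64}{\tau n},\qquad \sum_v\mu_v\big|(A\mu)_v+h_v-\rho\big|\le\frac{2\eta}R=\sqrt{\frac{32\eta}n}.
\]
In particular, $\rho$ stays bounded as $\eta\to0$. Let $\eta\to0$ along a sequence for which $(\mu,h,\rho)$ converges. In the limit, $(A\mu)_v=\rho-h_v$ whenever $\mu_v>0$. This proves Theorem~\ref{thm:balance}. \qed

\medskip

We will use the theorem in the following form.

\begin{lemma}\label{lem:pool}
Let $0<\varepsilon\le1$, let $M=272/\varepsilon$, and let $k$ be sufficiently large. Let $P$ be a symmetric matrix with entries in $[0,1]$, and let $U$ be a set of $\lceil Mk^2\rceil$ of its indices. Then there are a vector $q\in[0,1]^U$ and an even integer $r$ such that
\begin{itemize}
\item[(P1)] $\sum_vq_v=k$ and $\sum_vq_v^2\le\varepsilon\sqrt k$;
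\item[(P2)] $|\sum_uq_up_{uv}-r|\le6\sqrt k$ for every $v\in\supp q$;
\item[(P3)] $|\supp q|\le Mk^{3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Restrict $P$ to $U$, apply Theorem~\ref{thm:balance} with $\tau=k^{-1/2}$, and put $a=k\mu$. Then $\|a\|_2^2\le64\sqrt k/M$, and $|(Pa)_v-k\rho|\le\sqrt k$ on $\supp a$.

Let $\beta=2/(M\sqrt k)$ and define a random vector $b$ with independent coordinates as follows. If $a_v>1/2$, set $b_v=0$. If $\beta\le a_v\le1/2$, set $b_v=a_v$. If $a_v<\beta$, set $b_v=\beta$ with probability $a_v/\beta$ and $b_v=0$ otherwise. Note that $\|a-\E b\|_1\le2\|a\|_2^2\le\sqrt k$.

Any linear combination of the $b_v$ with coefficients in $[0,1]$ has variance at most $\beta k\le\sqrt k$. By Bernstein's inequality, it differs from its mean by more than $\sqrt k$ with probability at most $2e^{-\sqrt k/3}$. A union bound over $|U|+1$ combinations therefore yields an outcome in which
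\[
\big|\|b\|_1-k\big|\le2\sqrt k\qquad\text{and}\qquad\|Pb-Pa\|_\infty\le2\sqrt k.
\]
Let $q=kb/\|b\|_1$. Then $q_v\le2b_v\le1$ and $\|q-b\|_1\le2\sqrt k$. Hence $|(Pq)_v-k\rho|\le5\sqrt k$ on $\supp q\subseteq\supp a$, and (P2) holds for an even integer $r$ nearest to $k\rho$. Next,
\[
\|q\|_2^2\le4\big(\|a\|_2^2+\beta\|b\|_1\big)\le272\sqrt k/M,
\]
which gives (P1). Every nonzero $b_v$ is at least $\beta$, so $|\supp q|\le2k/\beta=Mk^{3/2}$.
\end{proof}

\section{Hitting a prescribed degree sequence}\label{sec:local}

Let $F$ be a graph on $k$ vertices. Let $(\xi_e)_{e\in F}$ be independent and uniform in $\{-1/2,1/2\}$, and put $D_v=\sum_{e\ni v}\xi_e$. Thus $D$ is the centred degree vector of a uniformly random spanning subgraph of $F$. Its covariance matrix $Q_F$ is given by $\langle\theta,Q_F\theta\rangle=\frac14\sum_{e\in F}\theta_e^2$. When $Q_F$ is nonsingular, put
\[
\Gamma(F)=(2\pi)^{-k/2}(\det Q_F)^{-1/2}.
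\]
Call $x\in\R^k$ \emph{admissible} if the numbers $x_v+d_F(v)/2$ are integers with an even sum. Every value of $D$ is admissible.

For $y\in\R^k$, let $\Pb_y$ be the probability measure whose density is proportional to $e^{\langle y,D\rangle}=\prod_ee^{y_e\xi_e}$. The variables $\xi_e$ remain independent under $\Pb_y$, and
\begin{equation}\label{eq:tilt}
\Pb(D=x)=e^{-\langle y,x\rangle}\prod_{e\in F}\cosh(y_e/2)\cdot\Pb_y(D=x).
\end{equation}

We shall estimate the last factor by Fourier inversion. This is the method used by McKay and Wormald~\cite{MW} and by Barvinok and Hartigan~\cite{BH} to enumerate graphs by degree sequence. We need an estimate only up to a constant factor, but for a general host graph $F$, so we give a complete proof.

Say that $F$ is \emph{$\gamma$-linked} if every two vertices, not necessarily distinct, have at least $\gamma k$ common neighbours.

\begin{lemma}\label{lem:linked}
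Let $F$ be $\gamma$-linked and let $\theta\in\R^k$. Then there is an $\omega\in\{0,\pi\}$ such that
\[
\sum_{e\in F}\|\theta_e\|^2\ge\frac{\gamma^2k}{50}\sum_v\|\theta_v-\omega\|^2.
\]
Moreover, $(\gamma^2k/200)\Id\preceq Q_F\preceq(k/2)\Id$.
\end{lemma}

\begin{proof}
Let $E=\sum_{e\in F}\|\theta_e\|^2$. If $w$ is a common neighbour of $u$ and $v$, then $\|\theta_u-\theta_v\|^2\le2\|\theta_{uw}\|^2+2\|\theta_{vw}\|^2$. Summing over all such ordered triples gives $\gamma k\sum_{u,v}\|\theta_u-\theta_v\|^2\le8kE$. Hence some vertex $v$ satisfies $\sum_u\|\theta_u-\theta_v\|^2\le8E/(\gamma k)$.

For every edge $uw$ we have $\|2\theta_v\|^2\le3(\|\theta_{uw}\|^2+\|\theta_u-\theta_v\|^2+\|\theta_w-\theta_v\|^2)$. There are at least $\gamma k^2/2$ edges, and summing over them gives $\|2\theta_v\|^2\le54E/(\gamma k)^2$. Choose $\omega\in\{0,\pi\}$ with $\|\theta_v-\omega\|=\|2\theta_v\|/2$. Then
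\[
\sum_u\|\theta_u-\omega\|^2\le\frac{16E}{\gamma k}+\frac{27E}{\gamma^2k}\le\frac{50E}{\gamma^2k}.
\]
The same argument, with absolute values in place of $\|\cdot\|$ and with $\omega=0$, proves the lower bound on $Q_F$. The upper bound follows from $\theta_{uv}^2\le2\theta_u^2+2\theta_v^2$.
\end{proof}

\begin{lemma}\label{lem:local}
For all $\gamma,B>0$ there are $c,C>0$ such that the following holds for large $k$. Let $F$ be a $\gamma$-linked graph on $k$ vertices and let $\|y\|_4^4\le B/k$.
\begin{itemize}
\item[(a)] $\Pb_y(D=x)\le C\,\Gamma(F)$ for every $x$.
\item[(b)] If $x=Q_Fy$ is admissible, then $\Pb_y(D=x)\ge c\,\Gamma(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Implicit constants depend only on $\gamma$ and $B$. Note that $\|y\|_\infty=O(k^{-1/4})$ and $\|y\|_2=O(1)$. Consequently,
\begin{equation}\label{eq:ymoments}
\sum_{e\in F}y_e^2=O(k)\qquad\text{and}\qquad\sum_{e\in F}y_e^6=O\big(k\|y\|_\infty^2\|y\|_4^4\big)=O(k^{-1/2}).
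\end{equation}
We may assume that $x$ is admissible. Put $\alpha_e=\tanh(y_e/2)$ and
\[
\Phi(\theta)=\E_y\,e^{i\langle\theta,D-x\rangle}=e^{-i\langle\theta,x\rangle}\prod_{e\in F}\big(\cos(\theta_e/2)+i\alpha_e\sin(\theta_e/2)\big).
\]
The vector $D-x$ is integral and has an even sum. Hence $\Phi$ is a function on the torus $\mathbb T=(\R/2\pi\mathbb Z)^k$, it satisfies $\Phi(\theta+\pi\one)=\Phi(\theta)$, and
\begin{equation}\label{eq:inversion}
\Pb_y(D=x)=(2\pi)^{-k}\int_{\mathbb T}\Phi(\theta)\,d\theta.
\end{equation}

For $|t|\le\pi$ we have $\cos^2(t/2)\le e^{-t^2/4}$ and $\sin^2(t/2)\le t^2/4\le3t^2e^{-t^2/4}$. Therefore $\cos^2(t/2)+\alpha^2\sin^2(t/2)\le\exp(-t^2/4+3\alpha^2t^2)$. As $|\alpha_e|\le|y_e|/2$, it follows that
\begin{equation}\label{eq:modulus}
|\Phi(\theta)|\le\exp\Big(-\frac12\sum_{e\in F}\sigma_e\|\theta_e\|^2\Big),\qquad\text{where }\ \sigma_e=\frac{1-3y_e^2}4\in\Big[\frac18,\frac14\Big].
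\end{equation}
Define the symmetric matrix $Q'$ by $\langle\theta,Q'\theta\rangle=\sum_e\sigma_e\theta_e^2$, and let $\cI=\int_{\R^k}e^{-\langle\theta,Q'\theta\rangle/2}\,d\theta$. We have $Q_F/2\preceq Q'\preceq Q_F$, and $\tr(Q_F-Q')=O(k)$ by~\eqref{eq:ymoments}. Lemmas~\ref{lem:det} and~\ref{lem:linked} thus give
\begin{equation}\label{eq:I}
\cI=\Theta\big((2\pi)^k\Gamma(F)\big)\qquad\text{and}\qquad\cI\ge k^{-k/2}.
\end{equation}
Let $K=[-1/2,1/2]^k$.

\begin{claim}\label{cl:minor}
The integral of $|\Phi|$ over $\mathbb T\setminus(K\cup(K+\pi\one))$ is $o(\cI)$.
\end{claim}

\begin{proof}
By~\eqref{eq:modulus}, the points with $\sum_e\|\theta_e\|^2\ge16k\log k$ contribute at most $(2\pi/k)^k=o(\cI)$. By Lemma~\ref{lem:linked} and the invariance under adding $\pi\one$, it now suffices to consider points $\theta\in[-\pi,\pi]^k\setminus K$ with $\|\theta\|_2^2=O(\log k)$.

For such a point, let $W=\{v:|\theta_v|>1/2\}$ and $w=|W|\ge1$. Only $O(\log k)$ coordinates exceed $1/4$ in absolute value. Hence each $v\in W$ has at least $\gamma k/2$ neighbours $u$ with $|\theta_u|\le1/4$. This gives at least $\gamma kw/2$ distinct edges $e$ which meet $W$ and satisfy $\|\theta_e\|\ge1/4$. Every edge which avoids $W$ satisfies $\|\theta_e\|=|\theta_e|$.

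Obtain $\theta'$ from $\theta$ by dividing the coordinates in $W$ by $k$. The sum of $(\theta'_e)^2$ over the edges which meet $W$ is at most $2w(\pi^2/k+\|\theta\|_2^2)=O(w\log k)$. Therefore
\[
\sum_{e\in F}\sigma_e\|\theta_e\|^2\ge\langle\theta',Q'\theta'\rangle+\frac{\gamma kw}{256}-O(w\log k)\ge\langle\theta',Q'\theta'\rangle+\frac{\gamma kw}{300}.
\]
By~\eqref{eq:modulus} and the change of variables $\theta\mapsto\theta'$, the points with a given set $W$ contribute at most $k^we^{-\gamma kw/600}\cI$. There are at most $k^w$ sets of size $w$, so the total is $o(\cI)$.
\end{proof}

On $K$ we have $\|\theta_e\|=|\theta_e|$, so $|\Phi(\theta)|\le e^{-\langle\theta,Q'\theta\rangle/2}$ there. Part (a) now follows from~\eqref{eq:inversion}, \eqref{eq:I} and Claim~\ref{cl:minor}.

Suppose next that $x=Q_Fy$, so that $\langle\theta,x\rangle=\frac14\sum_ey_e\theta_e$. On $K$ we then have $\Phi=|\Phi|e^{i\psi}$, where
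\[
\psi(\theta)=\sum_{e\in F}\psi_e(\theta_e)\qquad\text{and}\qquad\psi_e(t)=\arctan\big(\alpha_e\tan(t/2)\big)-y_et/4\quad\text{for }|t|\le1.
\]
Extend each $\psi_e$ linearly beyond $\pm1$ to an odd, continuously differentiable function on $\R$. For $|t|\le1$,
\[
\psi_e'(t)=\frac{\alpha_e}{2\big(1-(1-\alpha_e^2)\sin^2(t/2)\big)}-\frac{y_e}4=O\big(|y_e|t^2+|y_e|^3\big),
\]
and the last estimate persists for all real $t$.

Let $\theta$ be Gaussian with density $e^{-\langle\theta,Q'\theta\rangle/2}/\cI$. Its covariance matrix has norm $O(1/k)$. Since $\psi$ is odd, $\E\psi=0$. The Gaussian Poincar\'e inequality (see~\cite{BLM}) bounds the variance of $\psi$ by the norm of the covariance matrix times $\E\|\nabla\psi\|_2^2$. Using $\|\nabla\psi\|_2^2\le2k\sum_e\psi_e'(\theta_e)^2$ and~\eqref{eq:ymoments}, we get
\[
\E\psi^2=O\Big(\sum_{e\in F}\big(y_e^2k^{-2}+y_e^6\big)\Big)=O(k^{-1/2}).
\]
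Hence $\int_K|\Phi|(1-\cos\psi)\le\cI\cdot\E\psi^2/2=o(\cI)$.

Finally, $\cos(t/2)\ge\exp(-t^2/8-t^4)$ for $|t|\le1$, so on $K$ we have
\[
|\Phi(\theta)|\ge\exp\Big(-\langle\theta,Q_F\theta\rangle/2-\sum_{e\in F}\theta_e^4\Big).
\]
A centred Gaussian vector with covariance matrix $Q_F^{-1}$ lies in $K$ with probability $1-o(1)$ and satisfies $\E\sum_e\theta_e^4=O(1)$. By Markov's inequality, $\int_K|\Phi|=\Omega((2\pi)^k\Gamma(F))$. Thus $\int_K\operatorname{Re}\Phi=\Omega(\cI)$, and part (b) follows from~\eqref{eq:inversion}, \eqref{eq:I} and Claim~\ref{cl:minor}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\delta$ and a $\delta$-noisy matrix $P$. Our aim is to show that each pool supplied by Lemma~\ref{lem:pool} succeeds with probability bounded away from $0$.

\begin{lemma}\label{lem:success}
There are $0<\varepsilon\le1$, $c_0>0$ and $k_0$, depending only on $\delta$, such that the following holds. If $k\ge k_0$ and the vector $q$ and the even integer $r$ satisfy \emph{(P1)} and \emph{(P2)}, then with probability at least $c_0$ some $k$ vertices of $\supp q$ induce an $r$-regular subgraph of $G(P)$.
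\end{lemma}

Let us first deduce the theorem. Let $M=272/\varepsilon$, increase $k_0$ so that Lemma~\ref{lem:pool} applies, and put $c=1/(2\sqrt M)$. Orders $k<k_0$ are covered by Ramsey's Theorem, so let $k_0\le k\le c\sqrt n$. Then $\lceil Mk^2\rceil\le n/2$. As long as at least $n/2$ vertices are unused, apply Lemma~\ref{lem:pool} to $\lceil Mk^2\rceil$ of them, and mark $\supp q$ as used. By (P3), this produces at least $n/(2Mk^{3/2})=\Omega(n^{1/4})$ disjoint pools. They depend only on $P$, so the subgraphs of $G(P)$ which they induce are independent. By Lemma~\ref{lem:success}, all of them fail with probability $\exp(-\Omega(n^{1/4}))$. A union bound over $k$ gives Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:success}]
All constants in this proof, explicit or implicit, depend at most on $\delta$. In particular they do not depend on $\varepsilon$, which is chosen at the end.

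We generate $G(P)$ in two rounds. In the first round, each pair $uv$ is independently declared \emph{free} with probability $2\delta$, an edge with probability $p_{uv}-\delta$, and a non-edge otherwise. Put $b_{uv}=1/2$, $1$ or $0$ in these three cases respectively, and put $b_{vv}=0$. Note that $\E b_{uv}=p_{uv}$. Let $H$ be the graph of free pairs. In the second round we toss a fair coin $\xi_e\in\{-1/2,1/2\}$ for every $e\in H$, and make $e$ an edge if $\xi_e=1/2$. We write $\Pb_2$ and $\E_2$ for probability and expectation over the second round, given the first.

For a $k$-set $S$ and $v\in S$, let
\[
x_v=r-\sum_{u\in S}b_{uv}\qquad\text{and}\qquad w_v=1+x_v^2/k.
\]
Let $\cE_S$ be the event that $G(P)[S]$ is $r$-regular. In the notation of Section~\ref{sec:local}, with $F=H[S]$, this is the event $D=x$. The vector $x$ is admissible. Indeed, $x_v+d_F(v)/2$ equals $r$ minus the degree of $v$ in the graph of first-round edges on $S$, and $r$ is even.

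Put $\gamma=2\delta^2$ and let $L$ be a large absolute constant. Call $S$ \emph{good} if
\begin{equation}\label{eq:good}
H[S]\text{ is $\gamma$-linked},\qquad\sum_{v\in S}w_v^2\le Lk,\qquad\sum_{v\in S}q_vw_v\le L\sqrt k.
\end{equation}
This property depends only on the first round. Let $\nu$ be the law of the random $k$-set which Lemma~\ref{lem:round} associates with $q$. It is supported on subsets of $\supp q$.

\begin{claim}\label{cl:good}
A set $S$ drawn from $\nu$, independently of the first round, is good with probability at least $1/2$.
\end{claim}

\begin{proof}
Since $H[S]$ is a binomial random graph with edge probability $2\delta$, it is $\gamma$-linked with probability $1-o(1)$ by Chernoff's bound.

Fix $v\in\supp q$ and let $Y=\sum_{u\in S}p_{uv}-\sum_uq_up_{uv}$. Apply Lemma~\ref{lem:round} with $J=\{v\}$ and $t_u=e^{p_{uv}/\sqrt k}$. Using $e^t-1\le t+t^2$ for $0\le t\le1$, we obtain $\E(\one_{v\in S}\,e^{Y/\sqrt k})\le eq_v$. Since $|S|=\sum_uq_u=k$, the same calculation with $1-p_{uv}$ in place of $p_{uv}$ gives $\E(\one_{v\in S}\,e^{-Y/\sqrt k})\le e^2q_v$. Hence $\E(\one_{v\in S}Y^4)=O(k^2q_v)$.

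Given $S$, the sum $\sum_{u\in S}(b_{uv}-p_{uv})$ has independent, bounded terms of mean zero, so its fourth moment is $O(k^2)$. Together with (P2), this shows that $\E(\one_{v\in S}\,w_v^2)=O(q_v)$, with an absolute implicit constant. By (P1), the two sums in~\eqref{eq:good} therefore have expectations $O(k)$ and $O(\sqrt k)$. The claim follows from Markov's inequality.
\end{proof}

We now fix the outcome of the first round. For a good set $S$, let $F=H[S]$ and $y=Q_F^{-1}x$. By~\eqref{eq:good} and the Cauchy--Schwarz inequality, $\sum_{v\in S}w_v\le\sqrt L\,k$. Thus $\|x\|_2=O(k)$, and $\|y\|_2=O(1)$ by Lemma~\ref{lem:linked}. The equation $Q_Fy=x$ reads $d_F(v)y_v=4x_v-\sum_{u:uv\in F}y_u$. Hence $|y_v|=O((|x_v|+\sqrt k)/k)$, and so
\begin{equation}\label{eq:y}
ky_v^2=O(w_v)\qquad\text{and}\qquad\|y\|_4^4=O(1/k).
\end{equation}
Observe that $\sum_{e\in F}y_e^2/8=\langle y,x\rangle/2$ and $\sum_{e\in F}y_e^4=O(1)$. Since $e^{t^2/2-t^4}\le\cosh t\le e^{t^2/2}$, identity~\eqref{eq:tilt} and Lemma~\ref{lem:local}(b) imply
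\begin{equation}\label{eq:first}
\Pb_2(\cE_S)=\Omega\big(\Gamma(F)\,e^{-\langle y,x\rangle/2}\big).
\end{equation}
As $\langle y,x\rangle=O(k)$ and $\Gamma(F)\ge(\pi k)^{-k/2}$, it follows that
\begin{equation}\label{eq:crude}
\Pb_2(\cE_S)\ge e^{-O(k)}k^{-k/2}.
\end{equation}

Consider two good sets $S$ and $S'$, and use primes for the quantities associated with $S'$. Put
\[
J=S\cap S',\quad j=|J|,\quad T=\sum_{v\in J}w_v,\quad T'=\sum_{v\in J}w'_v,\quad\Lambda(S,S')=\frac{\Pb_2(\cE_S\cap\cE_{S'})}{\Pb_2(\cE_S)\,\Pb_2(\cE_{S'})}.
\]

\begin{claim}\label{cl:small}
If $j\le\gamma k/2$, then $\Lambda(S,S')\le C_1\exp\big(C_1j(T+T')/k\big)$ for some constant $C_1$.
\end{claim}

\begin{proof}
Let $F_0$ be obtained from $F$ by deleting the edges inside $J$. It is $\gamma/2$-linked, because common neighbours outside $J$ are retained. Write $D=D^0+D^J$, where $D^J$ is the contribution of the coins $\xi_J$ on $H[J]$. Since $\tr(Q_F-Q_{F_0})\le j^2$, Lemmas~\ref{lem:det} and~\ref{lem:linked} give $\Gamma(F_0)\le\Gamma(F)e^{O(j^2/k)}$.

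Condition on $\xi_J$, and apply~\eqref{eq:tilt} and Lemma~\ref{lem:local}(a) to $F_0$, with the same vector $y$ and with the target $x-D^J$. Then use~\eqref{eq:first}. This yields
\[
\Pb_2(\cE_S\mid\xi_J)=O\Big(e^{-\langle y,x\rangle/2+\langle y,D^J\rangle}\,\Gamma(F_0)\Big)=O\Big(\Pb_2(\cE_S)\,e^{\langle y,D^J\rangle+O(j^2/k)}\Big).
\]
The analogous bound holds for $S'$, and the two events are independent given $\xi_J$. Moreover, by~\eqref{eq:y},
\[
\log\E_2\,e^{\langle y,D^J\rangle+\langle y',D^J\rangle}\le\frac18\sum_{e\in H[J]}(y_e+y'_e)^2\le\frac j2\sum_{v\in J}\big(y_v^2+(y'_v)^2\big)=O\Big(\frac{j(T+T')}k\Big).
\]
Since $j\le T$, the claim follows.
\end{proof}

\begin{claim}\label{cl:large}
If $j>\gamma k/2$, then $\Lambda(S,S')\le(C_2\sqrt k)^j$ for some constant $C_2$.
\end{claim}

\begin{proof}
Order $S'$ uniformly at random, and let $n_v$ be the number of neighbours of $v$ in $H[S']$ which come after $v$. If $v$ has degree $d\ge\gamma k$ in $H[S']$, then $n_v$ is uniform on $\{0,\dots,d\}$, and so $\E\log(1+n_v)\ge\log((d+1)/e)$. We can thus fix an order in which $\prod_{v\in S'\setminus S}(1+n_v)\ge(\gamma k/e)^{k-j}$.

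Expose the coins inside $S$. Then go through the vertices $v\in S'\setminus S$ in the chosen order, each time exposing the remaining coins of $H[S']$ at $v$. At least $n_v$ coins are new at this step. By Lemma~\ref{lem:lo}, the conditional probability that $v$ receives degree $r$ is at most $(1+n_v)^{-1/2}$. Hence $\Pb_2(\cE_{S'}\mid\cE_S)\le(e/(\gamma k))^{(k-j)/2}$. By~\eqref{eq:crude} we get $\Lambda(S,S')\le e^{O(k)}k^{j/2}$, and this suffices as $k=O(j)$.
\end{proof}

\begin{claim}\label{cl:second}
If $\varepsilon$ is sufficiently small, then $\sum_{S,S'\text{ good}}\nu(S)\nu(S')\Lambda(S,S')=O(1)$.
\end{claim}

\begin{proof}
Draw $S$ and $S'$ independently from $\nu$. By Lemma~\ref{lem:round} and (P1), for every $j\ge1$,
\begin{equation}\label{eq:overlap}
\Pb(|S\cap S'|=j)\le\sum_{|J|=j}\prod_{v\in J}q_v^2\le\frac{(\varepsilon\sqrt k)^j}{j!}\le\Big(\frac{e\varepsilon\sqrt k}j\Big)^j.
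\end{equation}
Let $C_3=2\sqrt L\,C_1$ and $C_4=e^{C_3+2}$. We split the sum into three ranges.

\smallskip\noindent\textbf{Case (i)} $j\le C_4\sqrt k$.
Put $\kappa=2C_1C_4/\sqrt k$. By Claim~\ref{cl:small},
\[
\Lambda(S,S')\le C_1e^{\kappa(T+T')/2}\le C_1\big(e^{\kappa T}+e^{\kappa T'}\big).
\]
By symmetry it suffices to bound the expectation of $e^{\kappa T}$ over $S'$ for a fixed good set $S$. By~\eqref{eq:good} we have $w_v\le\sqrt{Lk}$, so $\kappa w_v=O(1)$. Lemma~\ref{lem:round} and~\eqref{eq:good} now give
\[
\E\,e^{\kappa T}\le\exp\Big(\sum_{v\in S}q_v(e^{\kappa w_v}-1)\Big)=\exp\Big(O\Big(\kappa\sum_{v\in S}q_vw_v\Big)\Big)=O(1).
\]

\smallskip\noindent\textbf{Case (ii)} $C_4\sqrt k<j\le\gamma k/2$.
Since $T+T'\le2\sqrt L\,k$, Claim~\ref{cl:small} gives $\Lambda(S,S')\le C_1e^{C_3j}$. The probability in~\eqref{eq:overlap} is at most $(e/C_4)^j=e^{-(C_3+1)j}$. Hence this range contributes at most $C_1\sum_je^{-j}=O(1)$.

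\smallskip\noindent\textbf{Case (iii)} $j>\gamma k/2$.
By~\eqref{eq:overlap} and Claim~\ref{cl:large}, this range contributes at most $\sum_{j\ge1}(2e\varepsilon C_2/\gamma)^j$. This is at most $1$ provided that $\varepsilon\le\gamma/(4eC_2)$.
\end{proof}

To finish, consider the random variable
\[
Z=\sum_{S\text{ good}}\nu(S)\,\frac{\one_{\cE_S}}{\Pb_2(\cE_S)},
\]
which depends on both rounds. By Claim~\ref{cl:good} we have $\E Z\ge1/2$. The bound in Claim~\ref{cl:second} holds for every outcome of the first round, so $\E Z^2=O(1)$. Therefore $\Pb(Z>0)\ge(\E Z)^2/\E Z^2=\Omega(1)$. If $Z>0$, then some $k$-subset of $\supp q$ induces an $r$-regular graph. This completes the proof of Lemma~\ref{lem:success}, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Graphs without noise}
Our results do not improve either bound on $f(n)$, and Conjecture~\ref{conj:efs} remains open. Theorem~\ref{thm:balance}, Lemma~\ref{lem:pool} and the sampling step apply to the adjacency matrix of any graph. They leave deviations of order $\sqrt k$ in the degrees, and the noise is used only to remove these. On the other hand, Theorem~\ref{thm:main} shows that a proof of $f(n)=o(\sqrt n)$ by a random construction needs either dependent edges or probabilities which come arbitrarily close to $0$ or $1$.

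\subsection*{The dependence on $\delta$}
The constant $c$ given by our proof tends to $0$ with $\delta$, since deviations of order $\sqrt k$ have to be cancelled by coins whose standard deviation is only of order $\sqrt{\delta k}$. We do not know whether $c$ can be chosen independently of $\delta$, with $n$ large in terms of $\delta$. By~\cite{DM}, such a constant would be at most $\sqrt{2e}$.

\subsection*{Smaller perturbations}
It would be interesting to know how quickly $\delta$ may tend to $0$ in Corollary~\ref{cor:perturb} if one asks only for a regular induced subgraph of polynomial order. Is $\delta=n^{-a}$ sufficient for some constant $a>0$?

\end{document}
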